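\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\co}[1]{\overline{#1}}

\title{A Short Proof of Zhang's Theorem on Direct Products\\ of Vertex-transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang proved that
\[\alpha(G\times H)=\max\{\alpha(G)|H|,\alpha(H)|G|\}\]
for vertex-transitive graphs $G$ and $H$, and that, outside two exceptional
cases, every maximum independent set of $G\times H$ comes from one factor.
We give a short, self-contained proof of both statements. We pass from an
independent set to its complement in two steps, one along each factor, and
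apply the same inequality to both steps. Every vertex changes sides exactly
once, and this gives the formula together with the extremal sets.

\medskip
\noindent\emph{Keywords:} direct product; independence ratio;
vertex-transitive graph; symmetric difference
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $|G|\geq1$ is the number of vertices of
$G$. The direct product $G\times H$ has vertex set $V(G)\times V(H)$, with
$(x,y)$ adjacent to $(x',y')$ when $xx'\in E(G)$ and $yy'\in E(H)$. We call
the sets $V(G)\times\{y\}$ its \emph{rows} and the sets $\{x\}\times V(H)$ its
\emph{columns}. Independent sets $I$ of $G$ and $J$ of $H$ give independent
sets $I\times V(H)$ and $V(G)\times J$ of the product. Two questions ask
whether these are the best ones.

\begin{problem}[Tardif \cite{Tardif}]\label{size}
If $G$ and $H$ are vertex-transitive, must $\alpha(G\times H)$ equal
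$\max\{\alpha(G)|H|,\alpha(H)|G|\}$?
\end{problem}

A product of two or more graphs is \emph{MIS-normal} if each of its maximum
independent sets is the preimage, under a projection, of an independent set of
a factor.

\begin{problem}\label{shape}
For which vertex-transitive $G$ and $H$ is $G\times H$ MIS-normal?
\end{problem}

Early results concerned particular families. Frankl \cite{Frankl} obtained the
formula for Kneser graphs, and Valencia-Pabon and Vera \cite{VV} for circular
graphs. Larose and Tardif \cite{LT} studied the maximum independent sets in
powers of these graphs. Zhang \cite{Zhang} then settled both problems in
general. His theorem needs the following notation.

Put $\rho(G)=\alpha(G)/|G|$. For $A\subseteq V(G)$, let $N(A)$ be the set of
all vertices, in $A$ or not, that have a neighbor in $A$, and let
$N[A]=A\cup N(A)$. Following \cite{ZhangP}, a vertex-transitive graph $G$ is
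\emph{IS-imprimitive} if it has an independent set $A$ with
\[0<|A|<\alpha(G)\quad\text{and}\quad |A|=\rho(G)\,|N[A]|,\]
and is \emph{IS-primitive} otherwise. An IS-primitive graph is connected.
Indeed, if $G$ has $m\geq2$ components, they are isomorphic, so a maximum
independent set $A$ of one of them has $|A|=\alpha(G)/m$ and $|N[A]|=|G|/m$.

\begin{theorem}[Zhang \cite{Zhang}]\label{main}
If $G$ and $H$ are vertex-transitive and $\rho(G)\geq\rho(H)$, then
\[\alpha(G\times H)=\alpha(G)|H|.\]
Moreover, at least one of the following holds:
\begin{enumerate}
\item[\rm(i)] $G\times H$ is MIS-normal;
\item[\rm(ii)] $\rho(G)=\rho(H)$, and $G$ or $H$ is IS-imprimitive;
\item[\rm(iii)] $\rho(G)>\rho(H)$, and $H$ is disconnected.
\end{enumerate}
\end{theorem}

Zhang's proof splits each fiber of an independent set $S$ into its isolated
and non-isolated vertices, a device he credits to Borg (see \cite{Borg}). It
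groups the fibers by their isolated parts and carries out a double count based
on the inequality $|A|\leq\rho(G)|N[A]|$ for independent sets $A$
\cite{ZhangP,WZ}. The structure comes from the equality cases of four
estimates.

The shortest earlier route to the formula that we know combines the same
inequality with a lemma from Zhu's proof of the fractional Hedetniemi
conjecture \cite{Zhu}, as presented by T\'oth \cite[Sections 2 and 3.1]{Toth}.
There $S$ is split into two parts. One shows that the first is independent
along rows and the second along columns, and then checks, pair by pair, that
the two parts and their respective row and column neighborhoods are four
disjoint sets. That account gives the bound and does not treat
Problem~\ref{shape}.

Our proof owes two things to this work: the inequality
$|A|\leq\rho(G)|N[A]|$, which we reprove, and the two summands of $|S|$ in
\eqref{chain}, which count Zhu's two parts. The new point is to state the
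inequality for a \emph{pair} of sets, neither of which need be independent,
and to apply it along the sequence
\[S,\qquad \text{the row neighborhood of }S,\qquad \text{the complement of }S.\]
No lemma about independent sets of the product is then needed. The
disjointness checks are replaced by the fact that, for any two sets $S$ and
$T$, the symmetric differences $S\sd T$ and $T\sd\co S$ are complementary. The
extremal sets are read off from the single set $S\sd T$.

Section~2 contains the whole proof of Theorem~\ref{main} and uses no outside
result. Section~3 applies the same step to a theorem of T\'oth and to products
of several factors.

\section{Proof of Theorem \ref{main}}

\begin{lemma}\label{step}
Let $G$ be vertex-transitive, and let $X,Y\subseteq V(G)$ satisfy
$N(X)\subseteq Y$. Then
\[|X\setminus Y|\leq\rho(G)\,|X\sd Y|.\]
If equality holds and $G$ is IS-primitive, then $X\sd Y$ is $\emptyset$ or
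$V(G)$.
\end{lemma}

\begin{proof}
Put $A=X\setminus Y$. The neighbors of a vertex $v\in A$ lie in $Y$ because
$v\in X$, and outside $X$ because $v\notin Y$. So $A$ is independent and
$N[A]\subseteq X\sd Y$.

Let $I$ be a uniformly random maximum independent set of $G$. Since
$(I\setminus N[A])\cup A$ is independent, $|A|\leq|I\cap N[A]|$. By
transitivity, each vertex lies in $I$ with probability $\rho(G)$. Taking
expectations gives
\begin{equation}\label{local}
|A|\leq\rho(G)\,|N[A]|\leq\rho(G)\,|X\sd Y|.
\end{equation}
If equality holds throughout and $G$ is IS-primitive, then $|A|$ is $0$ or
$\alpha(G)$, so $|X\sd Y|$ is $0$ or $|G|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $V=V(G)\times V(H)$, and $\co Z=V\setminus Z$ for $Z\subseteq V$. Regard
each row as a copy of $G$ and each column as a copy of $H$. Let $N_1(Z)$ and
$N_2(Z)$ be the neighborhoods of $Z$ taken within rows and within columns,
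respectively. The neighborhood of $Z$ in $G\times H$ is then $N_2(N_1(Z))$.

Let $S$ be a maximum independent set of $G\times H$, and put
\[T=N_1(S),\qquad D=S\sd T.\]
Since $S$ is independent, $N_2(T)\subseteq\co S$. We may therefore apply
Lemma~\ref{step} to $(S,T)$ in every row and to $(T,\co S)$ in every column.
As $T\sd\co S=\co D$, summing gives
\begin{equation}\label{chain}
\alpha(G)|H|\leq|S|=|S\setminus T|+|T\setminus\co S|
\leq\rho(G)|D|+\rho(H)|\co D|\leq\rho(G)|V|=\alpha(G)|H|.
\end{equation}
This proves the formula, and shows that every inequality used is an equality.

Now suppose that (ii) and (iii) fail. If $G$ has no edge, then $S=V$ and (i)
holds. So assume that $\rho(H)\leq\rho(G)<1$, that is, both graphs have edges.

If $\rho(G)>\rho(H)$, then $H$ is connected, and \eqref{chain} forces $D=V$.
If $\rho(G)=\rho(H)$, then both graphs are IS-primitive, hence connected, and
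by Lemma~\ref{step} $D$ is a union of rows and $\co D$ is a union of columns.
Every row meets every column, so $D=V$ or $D=\emptyset$.

If $D=V$, then $T=\co S$, so $N_2(\co S)\subseteq\co S$. Since $H$ is
connected, $\co S$ is a union of columns. Thus $S=I\times V(H)$, where $I$ is
independent because $H$ has an edge. If $D=\emptyset$, then $G$ is connected
and $N_1(S)=S$, so in the same way $S=V(G)\times J$ with $J$ independent.
Hence (i) holds.
\end{proof}

\section{Concluding Remark}

Ending the two steps at the neighborhood of an independent set, instead of its
complement, gives short proofs of some further known results. For an arbitrary
graph $G$, let $a(G)$ be the largest value of $|A|/|N[A]|$ over nonempty
independent sets $A$. The first paragraph of the proof of Lemma~\ref{step}
does not use transitivity, and it shows that
\begin{equation}\label{general}
|X\setminus Y|\leq a(G)\,|X\sd Y|\qquad\text{whenever }N(X)\subseteq Y.
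\end{equation}
The next statement is the case of \cite[Theorem 3]{Toth} that answers a
question of Alon and Lubetzky \cite{AL}.

\begin{proposition}[T\'oth \cite{Toth}]\label{toth}
If $a=\max\{a(G),a(H)\}\leq\frac12$, then $a(G\times H)\leq a$.
\end{proposition}

\begin{proof}
Let $A$ be independent in $G\times H$, and put
\[T=N_1(A),\quad U=N_2(T)=N(A),\quad D_1=A\sd T,\quad D_2=T\sd U,\quad
M=T\setminus N[A].\]
Since $A\cap U=\emptyset$, we have $D_1\sd D_2=N[A]$ and $D_1\cap D_2=M$.
Applying \eqref{general} to $(A,T)$ in the rows and to $(T,U)$ in the columns
gives
\begin{equation}\label{second}
|A|+|M|=|A\setminus T|+|T\setminus U|\leq a\,(|D_1|+|D_2|)
=a\,|N[A]|+2a\,|M|.
\end{equation}
As $2a\leq1$, it follows that $|A|\leq a\,|N[A]|$.
\end{proof}

For products of more than two factors, \cite{Zhang} relies on a primitivity
theorem from \cite{ZhangP}. The fact needed to pass to more factors is the
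equality case of \eqref{second}.

\begin{proposition}[Zhang \cite{ZhangP,Zhang}]\label{prim}
If $G$ and $H$ are IS-primitive vertex-transitive graphs with
$\rho(G)=\rho(H)=\rho<\frac12$, then $G\times H$ is IS-primitive.
\end{proposition}

\begin{proof}
We have $\rho(G\times H)=\rho$ by Theorem~\ref{main}. Let $A$ be a nonempty
independent set of $G\times H$ with $|A|=\rho|N[A]|$. It suffices to show that
$N[A]=V$. Keep the notation of the last proof. By Lemma~\ref{step},
\eqref{second} holds with $\rho$ in place of $a$. Since $2\rho<1$, this forces
$M=\emptyset$ and equality in every row and column. So $N[A]$ is the disjoint
union of $D_1$, a union of rows, and $D_2$, a union of columns. One of the two
must be empty.

If $D_1=\emptyset$, then $N_1(A)=A$, so $A$ contains a row because $G$ is
connected. As $N[A]=D_2$ is a union of columns, $N[A]=V$. If $D_2=\emptyset$,
then $N_2(U)=U$. The set $U$ is nonempty since $\rho<1$, so it contains a
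column because $H$ is connected. As $N[A]=D_1$ is a union of rows, again
$N[A]=V$.
\end{proof}

This recovers the main sufficient condition in Zhang's criterion for several
factors.

\begin{theorem}[Zhang \cite{Zhang}]
Let $G_1,\dots,G_n$ be connected vertex-transitive graphs, and let
$1\leq\ell\leq n$. Suppose that $G_1,\dots,G_\ell$ are IS-primitive with a
common ratio $\rho<\frac12$, and that $\rho(G_k)<\rho$ for $k>\ell$. Then
$G_1\times\dots\times G_n$ is MIS-normal.
\end{theorem}

\begin{proof}
Each partial product $P_k=G_1\times\dots\times G_k$ is vertex-transitive, has
ratio $\rho$ by Theorem~\ref{main}, and is IS-primitive for $k\leq\ell$ by
Proposition~\ref{prim}. So neither exception in Theorem~\ref{main} applies to
$P_{k-1}\times G_k$. Every maximum independent set of $P_k$ is therefore the
preimage of an independent set, necessarily maximum, of $P_{k-1}$ or of $G_k$.
Induction on $k$ finishes the proof.
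\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} N. Alon and E. Lubetzky, Independent sets in tensor graph powers,
J. Graph Theory 54 (2007) 73--87.

\bibitem{Borg} P. Borg, A short proof of a cross-intersection theorem of
Hilton, Discrete Math. 309 (2009) 4750--4753.

\bibitem{Frankl} P. Frankl, An Erd\H{o}s--Ko--Rado theorem for direct
products, European J. Combin. 17 (1996) 727--730.

\bibitem{LT} B. Larose and C. Tardif, Projectivity and independent sets in
powers of graphs, J. Graph Theory 40 (2002) 162--171.

\bibitem{Tardif} C. Tardif, Graph products and the chromatic difference
sequence of vertex-transitive graphs, Discrete Math. 185 (1998) 193--200.

\bibitem{Toth} \'A. T\'oth, Answer to a question of Alon and Lubetzky about
the ultimate categorical independence ratio, arXiv:1112.6172.

\bibitem{VV} M. Valencia-Pabon and J. Vera, Independence and coloring
properties of direct products of some vertex-transitive graphs, Discrete Math.
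306 (2006) 2275--2281.

\bibitem{WZ} J. Wang and H. Zhang, Cross-intersecting families and primitivity
of symmetric systems, arXiv:1007.0795.

\bibitem{ZhangP} H. Zhang, Primitivity and independent sets in direct products
of vertex-transitive graphs, arXiv:1007.0655.

\bibitem{Zhang} H. Zhang, Independent sets in direct products of
vertex-transitive graphs, J. Combin. Theory Ser. B 102 (2012) 832--838;
arXiv:1007.0797.

\bibitem{Zhu} X. Zhu, The fractional version of Hedetniemi's conjecture is
true, European J. Combin. 32 (2011) 1168--1175.

\end{thebibliography}
\end{document}
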